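\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial\Omega}
\newcommand{\zt}{\zeta}
\newcommand{\er}{\operatorname{Re}}

\begin{document}
\title[Peak-interpolation manifolds via the Gauss map]{A Short Proof of the
Peak-interpolation Theorem\\ for Real-analytic Convex Domains in $\Cn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali proved that if $\OM\subset\Cn$ is a bounded convex domain with real-analytic
boundary, then compact subsets of real-analytic complex-tangential submanifolds of $\bdy$
are peak-interpolation sets for $A(\OM)$. We give a short proof. It uses components of the
unit normal of $\bdy$ as coordinates on the submanifold. In these coordinates, the main
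estimate is a one-line consequence of the interior ball condition.
\end{abstract}

\maketitle

\section{Statement of the Theorem}

For a bounded domain $\OM\subset\Cn$, denote by $A(\OM)$ the algebra of continuous
functions on $\overline\OM$ that are holomorphic in $\OM$. A compact set $K\subset\bdy$ is
a {\bf peak-interpolation set} for $A(\OM)$ if each $f\in\mathcal{C}(K)$, $f\not\equiv0$,
has an extension $F\in A(\OM)$ with $|F|<\sup_K|f|$ on $\overline\OM\setminus K$. When
$\bdy$ is smooth, a submanifold $M\subset\bdy$ is {\bf complex-tangential} if, at each
$p\in M$, its tangent space is contained in the maximal complex subspace $H_p(\bdy)$ of
$T_p(\bdy)$.
\medskip

In a strictly pseudoconvex boundary, compact subsets of complex-tangential submanifolds are
peak-interpolation sets. This is due to Henkin \& Tumanov \cite{HT}, Nagel \cite{aN} and,
for submanifolds of class $\mathcal{C}^1$, Rudin \cite{wR}. Bharali \cite{gB} obtained the
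same conclusion for real-analytic convex boundaries, where the second fundamental form may
degenerate along $M$. His proof, the only earlier one that we know of, builds a
stratification of $M$ from {\L}ojasiewicz's structure theorem and then extends Rudin's
integral estimates to each stratum.
\medskip

We prove Bharali's theorem using only calculus and the theorem of Bishop on which his
argument also rests. Submanifolds are not assumed to be closed or connected.

\begin{theorem}[Bharali]\label{T:main}
Suppose that $\OM\subset\Cn$, $n\geq2$, is a bounded convex domain, that $\bdy$ is
real-analytic, and that $M$ is a real-analytic complex-tangential submanifold of $\bdy$.
Then each compact subset of $M$ (in particular $M$ itself, if it is compact) is a
peak-interpolation set for $A(\OM)$.
\end{theorem}

\section{Notation and preliminary remarks}

From now on, $\OM$ is as in Theorem \ref{T:main}. We write
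$\langle z,w\rangle=\sum_j z_j\overline{w}_j$, so that $\er\langle\cdot,\cdot\rangle$ is
the Euclidean inner product of $\Cn=\mathbb{R}^{2n}$. The {\bf Gauss map}
$\nu:\bdy\to\Cn$ assigns to each point its outward unit normal. It is real-analytic, and
$H_p(\bdy)=\{v:\langle v,\nu(p)\rangle=0\}$. Put
\[
P(\zt,z)=\langle\zt-z,\nu(\zt)\rangle,\qquad \zt\in\bdy,\ z\in\Cn .
\]
This is a complex affine function of $z$.
\medskip

A {\bf Gauss chart} is a real-analytic embedding $\gamma:U\to\bdy$, with $U\subset\Rd$ open
and $d\geq1$, such that
\[
\Pi\,\nu(\gamma(x))=x\qquad\forall x\in U,
\]
where $\Pi:\mathbb{R}^{2n}\to\Rd$ is the projection onto some $d$ of the real coordinates.
\medskip

An {\bf annihilating measure} is a complex Borel measure $\mu$ on $\overline\OM$ with
$\int h\,d\mu=0$ for all $h\in A(\OM)$. A Borel set $E\subset\bdy$ is {\bf totally null} if
$|\mu|(E)=0$ for all such $\mu$. This property passes to Borel subsets and to countable
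unions. We use the following general result \cite{eB} (see also \cite[\S10.3]{wR2}).

\begin{theorem}[Bishop]\label{T:Bishop}
Every compact, totally null subset of $\bdy$ is a peak-interpolation set for $A(\OM)$.
\end{theorem}

We show that $M$ is totally null in three steps.
\begin{enumerate}
\item The Gauss map is injective, and $\er P(\zt,z)\geq c|\nu(\zt)-\nu(z)|^2$ for all
$\zt,z\in\bdy$ (Section 3).
\item Apart from countably many submanifolds of lower dimension, $M$ is covered by
countably many Gauss charts (Section 4).
\item The image of a Gauss chart is totally null if it is complex-tangential (Section 5).
\end{enumerate}
An induction on dimension, in Section 6, completes the proof.
\medskip

The plan of Step (3), which is to integrate a kernel over $M$ and pass to a bounded
pointwise limit, is Rudin's \cite{wR}, building on Nagel \cite{aN}. Treating the degenerate
part of $M$ by descending through the dimensions is Bharali's idea \cite{gB}. Gaussian
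kernels are familiar from the approximation theorem of Baouendi \& Treves \cite{BT}. The
inequality in Step (1) is the geometric form of a standard estimate for convex functions
with Lipschitz gradient \cite[Theorem 2.1.5]{yN}, and the covering of a zero set by
hypersurfaces in Step (2) is also standard; see Mityagin \cite{bM}.

The simplification comes from combining this inequality with Gauss charts. The inequality
holds on all of $\bdy\times\bdy$, however degenerate the curvature, and in a Gauss chart it
bounds our kernel by a translate of a fixed Gaussian. It replaces the minimization and the
local estimates of \cite[Section 5]{gB}. Moreover, the pieces in Step (2) may overlap, so
no stratification is needed.

\section{Two Facts about Convex Domains}

\begin{lemma}\label{L:strict}
If $\zt\in\bdy$ and $z\in\overline\OM\setminus\{\zt\}$, then $\er P(\zt,z)>0$. Consequently,
$\nu$ is injective.
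\end{lemma}

\begin{proof}
By convexity, $\er P(\zt,\cdot)$ is positive on $\OM$ and nonnegative on $\overline\OM$.
If $\er P(\zt,z)=0$, then the real line $L$ through $\zt$ and $z$ misses $\OM$. Hence
$L\cap\bdy=L\cap\overline\OM$ is a compact segment of positive length. Take a real-analytic
defining function for $\OM$ near an endpoint of this segment. Its restriction to $L$
vanishes on one side of the endpoint but not on the other, which is impossible.

Finally, if $\nu(\zt)=\nu(z)$, then $P(\zt,z)=-P(z,\zt)$, which forces $\zt=z$.
\end{proof}

\begin{lemma}\label{L:ball}
There is a constant $c>0$ such that
\[
\er P(\zt,z)\geq c\,|\nu(\zt)-\nu(z)|^2\qquad\forall \zt,z\in\bdy .
\]
\end{lemma}

\begin{proof}
Being compact and smooth, $\bdy$ satisfies the uniform interior ball condition: there is an
$r>0$ such that, for every $z\in\bdy$, the closed ball of radius $r$ about $z-r\nu(z)$ lies
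in $\overline\OM$. This ball contains $w=z-r\nu(z)+r\nu(\zt)$. Therefore
\[
0\leq\er P(\zt,w)=\er P(\zt,z)-r\big(1-\er\langle\nu(z),\nu(\zt)\rangle\big)
=\er P(\zt,z)-\frac r2\,|\nu(\zt)-\nu(z)|^2 .\qedhere
\]
\end{proof}

\section{A Covering Lemma}

\begin{lemma}\label{L:cover}
A real-analytic submanifold $M\subset\bdy$ of dimension $d\geq1$ is a countable union of
images of Gauss charts and of real-analytic submanifolds of dimension $d-1$.
\end{lemma}

\begin{proof}
Since $M$ is covered by countably many coordinate patches, we may assume that
$M=\varphi(B)$, where $B\subset\Rd$ is an open ball and $\varphi$ is a real-analytic
embedding. The map $\nu\circ\varphi$ is injective by Lemma \ref{L:strict}, so it has rank
$d$ somewhere. (Otherwise the constant rank theorem, applied near a point of maximal rank,
would make it constant along a curve.) Thus, for some coordinate projection $\Pi$, the
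Jacobian determinant $J$ of $\Pi\circ\nu\circ\varphi:B\to\Rd$ is a real-analytic function
that is not identically zero.

The set $\{J\neq0\}$ is a countable union of open sets $V$ on which
$\Pi\circ\nu\circ\varphi$ has a real-analytic inverse $\psi$. For each of these,
$\varphi\circ\psi$ is a Gauss chart with image $\varphi(V)$.

If $J(x)=0$, then by analyticity some derivative of $J$ is nonzero at $x$. Choosing one of
least order, we see that $x$ lies in one of the countably many sets
\[
Z_\alpha=\{y\in B:\ \partial^\alpha J(y)=0,\ \nabla\partial^\alpha J(y)\neq0\},
\qquad\alpha\in\{0,1,2,\dots\}^d .
\]
By the implicit function theorem, each nonempty $Z_\alpha$, and hence $\varphi(Z_\alpha)$,
is a real-analytic submanifold of dimension $d-1$.
\end{proof}

\section{The Integral Estimates}

\begin{theorem}\label{T:chart}
If $\gamma:U\to\bdy$ is a Gauss chart and $\gamma(U)$ is complex-tangential, then
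$\gamma(U)$ is totally null.
\end{theorem}

\begin{proof}
As $\Pi$ does not increase distances, Lemma \ref{L:ball} gives
\begin{equation}\label{E:key}
\er P(\gamma(x),z)\geq c\,|x-\Pi\nu(z)|^2\qquad\forall x\in U,\ \forall z\in\bdy .
\end{equation}
For $f\in\mathcal{C}_c(U)$ and $t>0$, define the entire function
\[
h_t(z)=t^{d/2}\int_U f(x)\,e^{-tP(\gamma(x),z)}\,dx .
\]

\noindent{\bf Claim (i).} {\em The functions $h_t$ are uniformly bounded on
$\overline\OM$.}
\smallskip

For $z\in\bdy$, \eqref{E:key} yields
\[
|h_t(z)|\leq\|f\|_\infty\,t^{d/2}\int_{\Rd}e^{-ct|x-\Pi\nu(z)|^2}\,dx
=(\pi/c)^{d/2}\,\|f\|_\infty .
\]
The maximum principle extends this bound to $\overline\OM$.
\medskip

\noindent{\bf Claim (ii).} {\em If $z\in\overline\OM\setminus\gamma(U)$, then $h_t(z)\to0$
as $t\to\infty$.}
\smallskip

By Lemma \ref{L:strict}, $\er P(\gamma(\cdot),z)$ is bounded below by some $\delta>0$ on the
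compact support of $f$. So $h_t(z)=O(t^{d/2}e^{-\delta t})$.
\medskip

\noindent{\bf Claim (iii).} {\em There is a continuous, nowhere vanishing function $g$ on
$U$, independent of $f$, such that $h_t(\gamma(y))\to f(y)g(y)$ as $t\to\infty$, for each
$y\in U$.}
\smallskip

Put $p_y(x)=P(\gamma(x),\gamma(y))=\langle\gamma(x)-\gamma(y),\nu(\gamma(x))\rangle$. Then
$p_y(y)=0$ and, because $\gamma(U)$ is complex-tangential,
\[
\frac{\partial p_y}{\partial x_j}(y)
=\Big\langle\frac{\partial\gamma}{\partial x_j}(y),\nu(\gamma(y))\Big\rangle=0,
\qquad j=1,\dots,d.
\]
Hence $p_y(y+v)=Q_y(v)+o(|v|^2)$, where $Q_y$ is a complex-valued quadratic form on $\Rd$
whose coefficients are continuous in $y$. By \eqref{E:key}, $\er p_y(y+v)\geq c|v|^2$, and
so $\er Q_y(v)\geq c|v|^2$ as well. Substitute $x=y+v/\sqrt t$, taking the integrand to be
zero when $x\notin U$. We get
\[
h_t(\gamma(y))=\int_{\Rd}f(y+v/\sqrt t\,)\,e^{-t\,p_y(y+v/\sqrt t\,)}\,dv
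\ \longrightarrow\ f(y)g(y),\qquad g(y):=\int_{\Rd}e^{-Q_y(v)}\,dv,
\]
since the integrands are dominated by $\|f\|_\infty e^{-c|v|^2}$. Dominated convergence also
shows that $g$ is continuous. As $\er Q_y$ is positive definite, a real linear change of
variables brings $Q_y$ to the form $\sum_j(1+i\lambda_j)v_j^2$ with
$\lambda_j\in\mathbb{R}$. So $g(y)$ is a positive multiple of
$\prod_j(1+i\lambda_j)^{-1/2}$, and is not zero.
\medskip

Now let $\mu$ be an annihilating measure. By the three claims and bounded convergence,
\[
0=\lim_{t\to\infty}\int h_t\,d\mu=\int_{\gamma(U)}(fg)\circ\gamma^{-1}\,d\mu .
\]
As $f$ ranges over $\mathcal{C}_c(U)$, so does $fg$. Thus the restriction of $\mu$ to
$\gamma(U)$ annihilates $\mathcal{C}_c(\gamma(U))$, and $|\mu|(\gamma(U))=0$.
\end{proof}

\section{The proof of Theorem \ref{T:main}}

We show, by induction on $d$, that every $d$-dimensional real-analytic complex-tangential
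submanifold $M\subset\bdy$ is totally null.

If $d=0$, then $M$ is countable. For $\zt\in M$, Lemma \ref{L:strict} shows that the entire
functions $e^{-tP(\zt,\cdot)}$ are bounded by $1$ on $\overline\OM$ and converge there, as
$t\to\infty$, to the indicator function of $\{\zt\}$. Hence $\mu(\{\zt\})=0$ for every
annihilating measure $\mu$, and $M$ is totally null.

If $d\geq1$, write $M$ as a countable union as in Lemma \ref{L:cover}. Every piece is a
submanifold of $M$, and so is complex-tangential. The images of Gauss charts are totally
null by Theorem \ref{T:chart}, and the pieces of dimension $d-1$ are totally null by the
inductive hypothesis. Hence $M$ is totally null.

Each compact subset of $M$ is therefore totally null, and by Theorem \ref{T:Bishop} it is a
peak-interpolation set for $A(\OM)$.\qed

\end{document}
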